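\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\un}{\mathbf{1}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\Ab}{\operatorname{Ab}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Add}{\mathbf{Add}}
\newcommand{\Ex}{\mathbf{Ex}}
\newcommand{\Fun}{\mathbf{Fun}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\nil}{\sqrt[\otimes]{0}}
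\newcommand{\iso}{\xrightarrow{\sim}}
\renewcommand{\epsilon}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem*{Th}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title[The universal rigid abelian tensor category]{A short construction of the universal rigid abelian tensor category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbieri-Viale and Kahn showed that a rigid additive symmetric monoidal category has a universal functor to a rigid abelian one. We deduce this directly from the universal properties of Freyd's free abelian category and of Serre quotients, without first making the free abelian category monoidal. We also show that an auxiliary clause of their theorem, on fractional closures, has to be removed.
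\end{abstract}
\maketitle

\section*{Introduction}

There are several universal ways to pass from a rigid additive $\otimes$-category $\sC$ to an abelian one. The envelopes of Coulembier \cite{coul1,coul2} and the hulls of O'Sullivan \cite{os} classify faithful $\otimes$-functors. The category $T(\sC)$ of Barbieri-Viale and Kahn \cite[Th.~5.1]{BVK} classifies all $\otimes$-functors, and always exists. It is studied further in \cite{kahn}; the only proof of its existence that we know is the original one.

That proof starts from a right exact tensor structure on Freyd's free abelian category $\Ab(\sC)$, due to Barbieri-Viale, Huber and Prest \cite[Prop.~1.4, 1.8, 1.10]{BVHP}. This structure and its universal property are obtained in an explicit model of $\Ab(\sC)$, by means of injective copresentations, projective resolutions and a subcategory of flat objects. One then divides by the Serre $\otimes$-ideal generated by the defects of exactness, and proves that the tensor structure descends and becomes exact.

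Here we divide first. Call \emph{realisation} a $\otimes$-functor $F$ from $\sC$ to an abelian $\otimes$-category with exact tensor product, let $\tilde F$ be its exact extension to $\Ab(\sC)$, and put
\[T(\sC)=\Ab(\sC)\Big/\bigcap_F\Ker\tilde F.\]
Every realisation factors through this category by definition. To get a tensor product, apply Freyd's universal property to the product of $\sC$ in the first variable, then in the second. The resulting operation $\odot$ on $\Ab(\sC)$ is in general neither symmetric nor exact in the first variable. But it satisfies $\tilde F(X\odot Y)\simeq\tilde FX\otimes\tilde FY$ for every $F$, so these defects disappear in $T(\sC)$. This leads to:

\begin{Th}
For any essentially small $\otimes$-category $\sC$, the functor $\sC\to T(\sC)$ is the universal realisation. If $\sC$ is rigid, then $T(\sC)$ is rigid, and is unchanged when $\sC$ is divided by its $\otimes$-nilpotent morphisms or replaced by its pseudo-abelian envelope.
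\end{Th}

See Theorem \ref{main}. The proof quotes only the two classical universal properties recalled in Theorem \ref{FG}; no model of $\Ab(\sC)$, resolution or flat object occurs in it. Proposition \ref{same} checks afterwards that our quotient is the one of \cite{BVK}, and settles on the way the question raised in \cite[Rem.~3.3]{BVK}.

The statement of \cite[Th.~5.1]{BVK} has one more clause, according to which $T(\sC)$ is also unchanged under fractional closure. \emph{This clause is false}, already for finitely generated free abelian groups (Example \ref{false}). All the other assertions of that theorem are proven here.

Several ideas are borrowed. Dividing $\Ab(\sC)$ by the kernel of one functor is the approach of Barbieri-Viale and Prest to Nori's category \cite{BVP}. Lifting multilinear functors to such quotients one variable at a time is done by Terenzi \cite{ter}; see \S\ref{sTer}. For rigidity we keep the strategy of \cite[Prop.~1.13]{BVHP} and \cite{BVK}.

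\section{Notation and terminology}

We follow the vocabulary of \cite{BVK}. Thus a \emph{$\otimes$-category} is an additive category with a biadditive symmetric monoidal structure, and \emph{$\otimes$-functors} are additive and strong symmetric monoidal. All categories lie in a fixed universe. The source category $\sC$ is essentially small, as required by \cite[Prop.~3.2]{BVK}.

A functor of several variables between abelian categories is \emph{multiexact} (for two variables, \emph{biexact}) if it is exact in each of them. An abelian $\otimes$-category is \emph{$\otimes$-exact} if its tensor product is biexact.

An object $X$ is \emph{dualisable} if there are an object $X^\vee$ and morphisms $\epsilon_X:X^\vee\otimes X\to\un$, $\eta_X:\un\to X\otimes X^\vee$ satisfying the two triangle identities. Dualisable objects are stable under duals, finite direct sums and $\otimes$-functors. A $\otimes$-category is \emph{rigid} if all its objects are dualisable. A rigid abelian $\otimes$-category is $\otimes$-exact, as $X^\vee\otimes-$ is adjoint to $X\otimes-$ on both sides.

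\begin{nota}
a) $\Fun(-,-)$, $\Add(-,-)$, $\Ex(-,-)$: the categories of all, of additive and of exact functors, with all natural transformations.\\
b) $\Add^\otimes(-,-)$, $\Ex^\otimes(-,-)$: the categories of $\otimes$-functors and of exact $\otimes$-functors, with $\otimes$-isomorphisms.\\
c) $\Ex^\rig$: the $2$-category of rigid abelian $\otimes$-categories, with Hom categories $\Ex^\otimes(-,-)$.\\
d) $\nil$: the $\otimes$-ideal of morphisms $f$ such that $f^{\otimes n}=0$ for some $n\ge1$ \cite[7.4]{AK}. $\sC^\natural$: the pseudo-abelian envelope of $\sC$.
\end{nota}

\section{Reminders on abelian $\otimes$-categories}

The next two statements are \cite[Prop.~3.1 and 2.5~b)]{BVK}. We prove them from the triangle identities, omitting associativity and unit constraints.

\begin{lemma}\label{dual}
In a $\otimes$-exact category, the kernel and the cokernel of a morphism $f:A\to B$ between dualisable objects are dualisable.
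\end{lemma}

\begin{proof}
Let $p:B\to X$ be the cokernel of $f$, and $j:K\to B^\vee$ the kernel of its transpose $f^\vee$. We have
\[\epsilon_B(j\otimes f)=\epsilon_A(f^\vee j\otimes1)=0,\qquad (p\otimes f^\vee)\eta_B=(pf\otimes1)\eta_A=0.\]
Since $1_K\otimes p$ is the cokernel of $1_K\otimes f$ and $1_X\otimes j$ is the kernel of $1_X\otimes f^\vee$, there are $\epsilon:K\otimes X\to\un$ and $\eta:\un\to X\otimes K$ with
\[\epsilon(1\otimes p)=\epsilon_B(j\otimes1),\qquad(1\otimes j)\eta=(p\otimes1)\eta_B.\]
These two relations give
\begin{align*}
(1\otimes\epsilon)(\eta\otimes1)\,p&=(1\otimes\epsilon_B)\big((1\otimes j)\eta\otimes1\big)=(p\otimes\epsilon_B)(\eta_B\otimes1)=p,\\
j\,(\epsilon\otimes1)(1\otimes\eta)&=\big(\epsilon(1\otimes p)\otimes1\big)(1\otimes\eta_B)=(\epsilon_B\otimes1)(j\otimes\eta_B)=j.
\end{align*}
Cancelling $p$ and $j$, we see that $\Coker f$ and $\Ker f^\vee$ are dual to each other. For $\Ker f$, replace $f$ by $f^\vee$.
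\end{proof}

\begin{lemma}\label{red}
In a rigid abelian $\otimes$-category, $\nil=0$.
\end{lemma}

\begin{proof}
Let $f^{\otimes n}=0$ and $X=\IM f$. By exactness, $X^{\otimes n}\simeq\IM(f^{\otimes n})=0$. But $X$ is a retract of $X\otimes X^\vee\otimes X$, so $X^{\otimes(m-1)}$ is a retract of $X^{\otimes m}\otimes X^\vee$ for all $m\ge2$. Hence $X=0$.
\end{proof}

\section{Freyd's construction in several variables}

Here is all that we need to know about $\Ab(\sC)$ and its quotients.

\begin{thm}[Freyd, Gabriel]\label{FG}
Let $\sC$ be an essentially small additive category.\\
a) There is an additive functor $\iota:\sC\to\Ab(\sC)$ to an essentially small abelian category such that
\[\iota^*:\Ex(\Ab(\sC),\sB)\to\Add(\sC,\sB)\]
is an equivalence for every abelian category $\sB$.\\
b) For a Serre subcategory $\sS$, the quotient functor $q:\Ab(\sC)\to\Ab(\sC)/\sS$ is exact, surjective on objects, and has kernel $\sS$. For every abelian category $\sB$,
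\[q^*:\Ex(\Ab(\sC)/\sS,\sB)\to\Ex(\Ab(\sC),\sB)\]
is fully faithful, with image the functors which vanish on $\sS$.
\end{thm}

For a), see \cite[Th.~4.1]{freyd} or \cite[Th.~1.14]{adel}; the assertion on natural transformations is spelled out in \cite{stein} and \cite[Th.~1.2]{ter}. For b), see \cite[III.1]{gabriel}. We write $\tilde F$ for the exact extension of $F\in\Add(\sC,\sB)$.

Since $\sB$ is arbitrary, it may be a category of functors. This allows us to add parameters for free.

\begin{lemma}\label{multi}
Let $\sQ=\Ab(\sC)/\sS$ and $\lambda=q\iota:\sC\to\sQ$. Let $\sB$ be abelian, and let $\sD$ be additive and essentially small.\\
a) Any biadditive functor $\sC\times\sD\to\sB$ extends, up to isomorphism, to a biadditive functor $\Ab(\sC)\times\sD\to\sB$ exact in the first variable.\\
b) If $G,H:\sQ\times\sD\to\sB$ are exact in the first variable, any natural transformation between their restrictions to $\sC\times\sD$ extends uniquely to a natural transformation $G\to H$. Isomorphisms extend to isomorphisms.\\
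c) The same holds for multiexact functors $G,H:\sQ^n\to\sB$ and their restrictions to $\sC^n$.\\
d) A biexact functor $\Ab(\sC)^2\to\sB$ which vanishes whenever one argument is in $\sS$ comes from a biexact functor $\sQ^2\to\sB$.
\end{lemma}

\begin{proof}
The categories $\Add(\sD,\sB)$ and $\Fun(\sD,\sB)$ are abelian, with exactness tested objectwise. So a) is the essential surjectivity of $\iota^*$ for the target $\Add(\sD,\sB)$, and b) is the full faithfulness of $\iota^*q^*$ for the target $\Fun(\sD,\sB)$. For c), apply b) to each variable in turn. For d), apply Theorem \ref{FG}~b) in the first variable, with target $\Fun(\Ab(\sC),\sB)$, then in the second, with target $\Fun(\sQ,\sB)$. Exactness and vanishing in the other variable persist because $q$ is surjective on objects.
\end{proof}

\section{Main theorem}

Let $\sC$ be an essentially small $\otimes$-category. Recall that a \emph{realisation} of $\sC$ is a $\otimes$-functor $F:\sC\to\sA$ with $\sA$ $\otimes$-exact. From now on,
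\[\sS=\{X\in\Ab(\sC)\mid\tilde FX=0\text{ for every realisation }F\}.\]
This is a Serre subcategory, since each $\tilde F$ is exact. We set $T(\sC)=\Ab(\sC)/\sS$ and $\lambda=q\iota:\sC\to T(\sC)$.

\begin{thm}\label{main}
a) The category $T(\sC)$ has a $\otimes$-exact structure for which $\lambda$ is a $\otimes$-functor, and
\[\lambda^*:\Ex^\otimes(T(\sC),\sA)\to\Add^\otimes(\sC,\sA)\]
is an equivalence for every $\otimes$-exact category $\sA$.\\
b) If $\sC$ is rigid, so is $T(\sC)$. Hence $T(\sC)$ $2$-represents $\Add^\otimes(\sC,-)$ on $\Ex^\rig$.\\
c) If $\sC$ is rigid, the induced functors $T(\sC)\to T(\sC/\nil)$ and $T(\sC)\to T(\sC^\natural)$ are equivalences.
\end{thm}

\begin{proof}
a) \emph{Step 1: an operation on $\Ab(\sC)$.} By Lemma \ref{multi}~a), we may extend $(c,d)\mapsto\iota(c\otimes d)$ from $\sC\times\sC$ to $\Ab(\sC)\times\sC$, and from there to $\Ab(\sC)\times\Ab(\sC)$. We get a biadditive functor $\odot:\Ab(\sC)^2\to\Ab(\sC)$ such that
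\begin{itemize}
\item[(i)] $\iota c\odot\iota d\simeq\iota(c\otimes d)$, naturally in $c,d\in\sC$;
\item[(ii)] $-\odot\iota d$ is exact for all $d\in\sC$;
\item[(iii)] $X\odot-$ is exact for all $X\in\Ab(\sC)$.
\end{itemize}
For every realisation $F$, there is a natural isomorphism
\begin{equation}\label{key}
\tilde F(X\odot Y)\simeq\tilde FX\otimes\tilde FY.
\end{equation}
Indeed, (i) and the $\otimes$-structure of $F$ provide it on $\sC\times\sC$. On $\Ab(\sC)\times\sC$ both sides are exact in $X$, by (ii), so it extends there by Lemma \ref{multi}~b) (for the zero Serre subcategory). On $\Ab(\sC)\times\Ab(\sC)$ both sides are exact in $Y$, by (iii), so it extends once more.

\emph{Step 2: the tensor product of $T(\sC)$.} Applying $-\odot Y$ to a short exact sequence gives a complex. By \eqref{key}, every $\tilde F$ makes this complex exact, so its homology lies in $\sS$. With (iii), this shows that $q(X\odot Y)$ is biexact. By \eqref{key} again, it vanishes if $X$ or $Y$ lies in $\sS$. Lemma \ref{multi}~d) now yields a biexact functor $\otimes:T(\sC)^2\to T(\sC)$, and (i) yields a natural isomorphism
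\[\mu:\lambda c\otimes\lambda d\iso\lambda(c\otimes d).\]

\emph{Step 3: the constraints.} Take $\un=\lambda\un$ as unit. Iterating $\mu$ identifies any bracketed product of objects $\lambda c_i$ with the image under $\lambda$ of the same product of the $c_i$. The constraints of $\sC$ thus give natural isomorphisms
\[(X\otimes Y)\otimes Z\simeq X\otimes(Y\otimes Z),\quad X\otimes Y\simeq Y\otimes X,\quad\un\otimes X\simeq X\simeq X\otimes\un\]
after restriction to $\sC$. All these functors are multiexact, so the isomorphisms extend uniquely to $T(\sC)$ by Lemma \ref{multi}~c).

The pentagon, triangle, hexagon and involution axioms are equalities between transformations of multiexact functors, so by the same lemma they may be checked on $\sC$. There, by naturality of $\mu$ and of the constraints, our identifications turn them into the images under $\lambda$ of the axioms of $\sC$. Hence $T(\sC)$ is a $\otimes$-exact category, and $(\lambda,\mu)$ is a $\otimes$-functor by the choice of the constraints.

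\emph{Step 4: universality.} Let $F:\sC\to\sA$ be a realisation. As $\tilde F$ vanishes on $\sS$, there is an exact $G:T(\sC)\to\sA$ with $G\lambda\simeq F$. The isomorphism
\[G\lambda c\otimes G\lambda d\simeq Fc\otimes Fd\simeq F(c\otimes d)\simeq G\lambda(c\otimes d)\simeq G(\lambda c\otimes\lambda d)\]
extends by Lemma \ref{multi}~c) to $GX\otimes GY\simeq G(X\otimes Y)$, and we also have $\un\simeq F\un\simeq G\un$. The compatibility of these data with the constraints may again be checked on $\sC$, where it says that $F$ is a $\otimes$-functor. So $G$ is a $\otimes$-functor, and $G\lambda\simeq F$ is a $\otimes$-isomorphism by construction. Thus $\lambda^*$ is essentially surjective.

Let $G,H:T(\sC)\to\sA$ be exact $\otimes$-functors. A $\otimes$-isomorphism $G\lambda\simeq H\lambda$ extends uniquely to an isomorphism $G\simeq H$, which respects units since $\un=\lambda\un$. The two resulting transformations $GX\otimes GY\to H(X\otimes Y)$ agree on $\sC$, hence everywhere. Thus $\lambda^*$ is fully faithful.

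b) By Lemma \ref{dual}, the dualisable objects of $T(\sC)$ form a full abelian subcategory $\sR$ with exact inclusion. As $\sC$ is rigid, $\lambda$ takes values in $\sR$, so it extends to an exact functor $\Ab(\sC)\to\sR$. By Theorem \ref{FG}~a), the composite $\Ab(\sC)\to\sR\subseteq T(\sC)$ is isomorphic to $q$, which is surjective on objects. Hence $\sR=T(\sC)$.

c) Let $\sD$ be $\sC/\nil$ or $\sC^\natural$; it is rigid. For $\sA\in\Ex^\rig$, the restriction $\Add^\otimes(\sD,\sA)\to\Add^\otimes(\sC,\sA)$ is an equivalence: in the first case by Lemma \ref{red}, in the second because idempotents split in $\sA$. We conclude by b) and the $2$-categorical Yoneda lemma.
\end{proof}

\begin{ex}
Let $\sC$ be the category of finitely generated free abelian groups, and let $K$ and $L$ be the kernel and cokernel of $2$ on $\iota\un$. Then $X\odot\iota\un\simeq X$, so $X\odot K$ and $X\odot L$ are the kernel and cokernel of $2$ on $X$. In particular, $K\odot L\simeq K$ and $L\odot K\simeq L$. These are not isomorphic: the exact extension of the inclusion of $\sC$ in abelian groups sends them to $0$ and $\Z/2$. So $\odot$ is not symmetric, hence not biexact by Lemma \ref{multi}~c), and the passage to the quotient is needed.
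\end{ex}

\section{Comparisons}

Nothing in this section was used above.

\subsection{Barbieri-Viale and Kahn's construction}

To state the definition of $T(\sC)$ given in \cite[Prop.~4.4]{BVK}, we need the product of \cite[Rem.~1.2, Prop.~1.8]{BVHP} on $\Ab(\sC)$, which we denote by $\boxtimes$. It is a right exact $\otimes$-structure for which $\iota$ is a $\otimes$-functor. There is a full subcategory $\sP\supseteq\iota(\sC)$ of projective objects such that $P\boxtimes-$ is exact for $P\in\sP$, and every object of $\Ab(\sC)$ is a quotient of an object of $\sP$.

Let $\sI'$ be the Serre subcategory generated by the objects $\Ker(1_A\boxtimes f)$, for all objects $A$ and monomorphisms $f$. Let $\sI$ be the smallest Serre subcategory which contains $\sI'$ and is stable under all $B\boxtimes-$. The category of \cite{BVK} is $\Ab(\sC)/\sI$, with the structure induced by $\boxtimes$. Whether $\sI'=\sI$ is left open in \cite[Rem.~3.3]{BVK}.

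\begin{prop}\label{same}
We have $\sI'=\sI=\sS$, and the identity functor is a $\otimes$-equivalence between the two structures on the quotient.
\end{prop}

\begin{proof}
As in Step 1, the isomorphism $q(X\boxtimes Y)\simeq qX\otimes qY$ extends from $\sC\times\sC$ to $\sC\times\Ab(\sC)$, then from $\sC\times\sP$ to $\Ab(\sC)\times\sP$. Both sides being right exact in $Y$, projective presentations extend it to $\Ab(\sC)^2$. So $\sS$ is stable under $B\boxtimes-$ and contains the generators of $\sI'$. This gives $\sI'\subseteq\sI\subseteq\sS$.

Let $q':\Ab(\sC)\to\Ab(\sC)/\sI'$ be the quotient functor. For any $B$, the right exact functor $q'(B\boxtimes-)$ preserves monomorphisms, hence is exact. It therefore sends a generator $\Ker(1_A\boxtimes f)$ to $q'\Ker(1_{B\boxtimes A}\boxtimes f)=0$, and so vanishes on $\sI'$. By symmetry and Lemma \ref{multi}~d), $\boxtimes$ induces a biexact product on $\Ab(\sC)/\sI'$. Step 3 then makes $q'\iota$ a realisation, whence $\sS\subseteq\Ker q'=\sI'$. For the last claim, apply Step 4 to this realisation, with $G$ the identity.
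\end{proof}

\subsection{Terenzi's work}\label{sTer}

For a single functor $F$, the quotient $\Ab(\sC)/\Ker\tilde F$ of \cite{BVP} is given a tensor structure in \cite[Prop.~1.13]{BVHP} by descending $\boxtimes$. Deriving the coherence axioms from the uniqueness of extensions is also done in that paper. Terenzi \cite[Prop.~4.3, 4.6, 6.4]{ter} lifts multiexact functors, their transformations and exact monoidal structures to such quotients by induction on the number of variables. Lemma \ref{multi} and Steps 1--3 are a variant of this technique, for which we claim no novelty. Our observation is that, applied to all realisations at once, it proves the theorem of \cite{BVK} and makes the right exact theory unnecessary.

\subsection{O'Sullivan's fractional closure}

Let $\sC$ be rigid and $\sD=\sC/\nil$. In \cite[Th.~5.1]{BVK}, each of the functors
\[T(\sC)\to T(\sD)\to T(\sD_\fr)\to T((\sD_\fr)^\natural)\]
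is said to be an equivalence, where $\sD_\fr$ is the fractional closure of \cite[\S3]{os}. The first and the third are equivalences by Theorem \ref{main}~c), applied to $\sC$ and to $\sD_\fr$; the latter is rigid because $\sD\to\sD_\fr$ is a $\otimes$-functor which is bijective on objects. The second need not be an equivalence.

Recall from \cite[\S3]{os} that $f:A\to A'$ is \emph{regular} if $f\otimes g=0$ implies $g=0$. For such an $f$, any $h:A\to A'$ with $h\otimes f=f\otimes h$ defines an endomorphism $h/f$ of $\un$ in $\sD_\fr$, and $f\otimes(h/f)=h$.

\begin{ex}\label{false}
a) Let $\sC$ be the category of finitely generated free abelian groups, so that $\sD=\sC$. The endomorphism $2$ of $\un$ is regular. It is therefore invertible in $\sC_\fr$, hence in $T(\sC_\fr)$. It is not invertible in $T(\sC)$, because reduction modulo $2$ is a realisation and induces a ring homomorphism $\End_{T(\sC)}(\un)\to\Z/2$.

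b) It does not help to assume that $\End_\sC(\un)=\Q$. Let $\sC$ be the category of finite direct sums of line bundles on $\mathbf{P}^1_\Q$; again $\sD=\sC$. The coordinates $x,y:\sO\to\sO(1)$ are regular and satisfy $x\otimes(y/x)=y$ in $\sC_\fr$. The fibre functor at the point $x=0$ kills $x$ but not $y$, so it does not extend to $\sC_\fr$. Thus it factors through $T(\sC)$ but not through $T(\sC_\fr)$.
\end{ex}

\begin{rk}
Rigid abelian $\otimes$-categories are indeed fractionally closed \cite[Lemma~3.1]{os}. But the universal property of $\sD_\fr$ in \cite[\S3]{os} only concerns $\otimes$-functors which preserve regular morphisms: those extend uniquely, together with their $\otimes$-isomorphisms, when the target is fractionally closed. So the second functor is an equivalence, by the argument of Theorem \ref{main}~c), provided every $\otimes$-functor from $\sD$ to a rigid abelian $\otimes$-category preserves regular morphisms. The applications in \cite[\S\S7--8]{BVK} invoke only the two equivalences of Theorem \ref{main}~c), and are not affected.
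\end{rk}

\end{document}
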